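\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\MZ}{\mathsf{M}\mathbf{Z}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\MO}{\mathsf{MO}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Rea}{\mathrm{Re}}
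\newcommand{\caA}{\mathcal{A}}
\newcommand{\caN}{\mathcal{N}}

\title{\bf On the first slice differentials of\\ the motivic sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the first nontrivial slice differential of the motivic sphere spectrum, on all slices, at every prime and over every quasi-compact quasi-separated base. Its real realization relates the classical Adams $d_2$ to the Adams--Novikov $d_3$.
\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}

The slice filtration \cite{Voe02} reduces questions about motivic spectra to motivic cohomology. For the sphere spectrum $\unit$ its layers are known. They are sums of motivic Eilenberg--MacLane spectra indexed by the $E_2$-page of the Adams--Novikov spectral sequence \cite{Lev14}, \cite{RSO19}, \cite{BH}. To calculate with them one needs the maps connecting one slice to the next. These are matrices of motivic Steenrod operations.

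So far such matrices have been found for particular summands. R\"ondigs, Spitzweck and {\O}stv{\ae}r computed the entries needed for Morel's $\pi_1$-conjecture \cite[\S4.1]{RSO19}, and later those involving $\beta_{2/2}$, which enter the second stable stem \cite[\S3]{RSO21}. Ormsby and R\"ondigs treated the $\eta$-periodic sphere \cite[Theorem 2.6]{OR}, following the calculation for hermitian $K$-theory in \cite{RO}. Guti\'errez, R\"ondigs, Spitzweck and {\O}stv{\ae}r showed that slices inherit algebra and module structures \cite{GRSO12}, \cite{GRSO18}, and expected these structures to play a larger part in calculations. In this paper we use them, together with a Galois action, to determine the whole matrix.

Fix a prime $\ell$, put $r=\ell-1$, and localize at $\ell$. The slice $s_q(\unit)$ vanishes unless $r$ divides $q$, so the first differential that can be nonzero is $\dd\colon s_q(\unit)\to\Sigma s_{q+r}(\unit)$. Modulo $\ell$ the $q$th slice is $\Sigma^{2q,q}\MZ/\ell\otimes V_q$, where
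\[
V_q^s=\Ext^{s,2q}_{\MU_*\MU}(\MU_*,\MU_*/\ell)
\]
is the Adams--Novikov $E_2$-page of the mod $\ell$ Moore spectrum. Write $\pr$ for reduction mod $\ell$ and $\partial$ for the associated boundary map. Theorem \ref{thm:sphere} states that
\begin{equation}\label{eq:main}
\dd=\partial\circ(P^1\otimes v_1+\tau\otimes\Theta)\circ\pr,
\end{equation}
where $\tau$ is the canonical class in bidegree $(0,r)$ and, on $V_q$,
\begin{equation}\label{eq:theta}
\Theta=
\begin{cases}
\sigma d_{2\ell-1}+d_{2\ell-1}\sigma & \ell \text{ odd},\\
\sigma d_3+d_3\sigma+(q+1)\alpha_1\delta & \ell=2.
\end{cases}
\end{equation}
Here $d_{2\ell-1}$ is the first Adams--Novikov differential of the Moore spectrum, $\delta$ is the algebraic Bockstein, and $\sigma$ is given by the explicit cobar formula \eqref{eq:h}. For $\ell=2$ this is the entire $d_1$-differential of the integral sphere. The topological input cannot be reduced, since $d_{2\ell-1}=\delta\Theta-\Theta\delta$. We do not determine the later differentials.

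Formula \eqref{eq:main} holds, for a unique $\Theta$, for a large class of cellular spectra (Theorem \ref{thm:shape}). It is proved over $\mathrm{Spec}(\Z)$, which is possible by the work of Bachmann and Hopkins \cite{BH}. Levine's theorem on the complex realization of the slice tower \cite{Lev15} identifies the commutator of $\Theta$ with $\delta$, but not $\Theta$ itself. To find $\Theta$ we write down a homotopy from a Galois automorphism of the realized tower to the identity; $\sigma$ is its effect on the layers. We refer to \cite{BBX} for related uses of Galois actions in calculating stable stems of fields.

Taking real points gives a statement in classical homotopy theory: Thom reduction carries $\Theta$ to the Adams differential $d_2$ (Theorem \ref{thm:adams}). The last term of \eqref{eq:theta} then becomes the Hopf invariant one differential. This comparison is in the spirit of the Real Adams--Novikov spectral sequence of Hu and Kriz \cite{HK}. A different relation, between $d_2$ and the algebraic Novikov spectral sequence, is due to Miller \cite{Mil}.

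In \S\ref{sec:operations} we classify the maps between adjacent slices. The module structure is used in \S\ref{sec:cellular}, and our main results on the sphere are proved in \S\ref{sec:sphere}. Appendix \ref{app} collects the results we quote on motivic cohomology, Steenrod operations and slices.

\section{Operations between adjacent slices}\label{sec:operations}

All spectra and complexes are $\ell$-local, and the base is $\mathrm{Spec}(\Z)$ unless another one is named. Put $\M=\MZ/\ell$ and write $H^{*,*}$ for the cohomology it represents. A cochain complex $C$ is viewed as an $H\Z$-module with $C^s$ in degree $-s$, and $\MZ\otimes C$ means $\MZ\wedge_{H\Z}C$. Brackets denote graded commutators, and tensor products of operators follow the Koszul rule.

Let $C$ be a perfect complex and $V=H^*(C/\ell)$, with Bockstein $\delta$. A complex of $\F_\ell$-vector spaces is canonically isomorphic to its cohomology in the derived category, so there is a cofiber sequence
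\[
\MZ\otimes C\xrightarrow{\ \ell\ }\MZ\otimes C\xrightarrow{\ \pr\ }\M\otimes V\xrightarrow{\ \partial\ }\Sigma\,\MZ\otimes C .
\]
Let $\beta$ be the Bockstein of $\M$. By the Leibniz rule for Bocksteins,
\[
B:=\pr\circ\partial=\beta\otimes1+1\otimes\delta .
\]
Note that $B^2=0$ and $B\circ\pr=0$.

Let $\caA^{*,r}$ denote the operations $\M\to\Sigma^{*,r}\M$. Put $\rho=\beta\tau$ and $Q_1=[\beta,P^1]$. By Lemma \ref{lem:basis},
\[
\caA^{*,r}=N\oplus N\beta,\qquad N=\F_\ell\{\tau,\rho,P^1,Q_1\}.
\]
The operator $[\beta,-]$ makes $N$ an acyclic complex, with $\tau\mapsto\rho$ and $P^1\mapsto Q_1$. For a second perfect complex $C'$, with $V'=H^*(C'/\ell)$, set $\caN=N\otimes\Hom(V,V')$.

\begin{lemma}\label{lem:modl}
Every map $\MZ\otimes C\to\Sigma^{*,r}\M\otimes V'$ equals $D\circ\pr$ for a unique $D\in\caN$.
\end{lemma}
\begin{proof}
Groups of maps into $\M\otimes V'$ are killed by $\ell$. Hence composition with $\pr$ maps $\caA^{*,r}\otimes\Hom(V,V')$ onto the group in question, and its kernel consists of the elements $XB$. Since $(n\otimes\phi)B=\pm n\beta\otimes\phi+n\otimes\phi\delta$, we have
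\[
\caA^{*,r}\otimes\Hom(V,V')=\caN\oplus\caN B .
\]
As $B^2=0$, the kernel is $\caN B$.
\end{proof}

\begin{proposition}\label{prop:normal}
Every map $f\colon\MZ\otimes C\to\Sigma^{2r+1,r}\MZ\otimes C'$ has the form
\[
f=\partial\circ(P^1\otimes w+\tau\otimes\Theta)\circ\pr
\]
for unique linear maps $w,\Theta\colon V\to V'$ of degrees $0$ and $2r$. Moreover, $\pr\circ f=D\circ\pr$ with
\begin{equation}\label{eq:D}
D=Q_1\otimes w+P^1\otimes[\delta,w]+\rho\otimes\Theta+\tau\otimes[\delta,\Theta].
\end{equation}
\end{proposition}
\begin{proof}
Let $G=[\MZ\otimes C,\Sigma^{*,r}\MZ\otimes C']$. Lemma \ref{lem:modl} gives an exact couple
\[
G\xrightarrow{\ \ell\ }G\xrightarrow{\ \pr_*\ }\caN\xrightarrow{\ \partial_*\ }G .
\]
Its differential is $[B,-]$, because $BD\circ\pr=[B,D]\circ\pr$. Thus $\caN$ is the tensor product of the complexes $(N,[\beta,-])$ and $(\Hom(V,V'),[\delta,-])$. It is acyclic, and every cycle is uniquely of the form $[B,P^1\otimes w+\tau\otimes\Theta]$. This commutator is \eqref{eq:D}, and it is the image under $\pr_*$ of $\partial\circ(P^1\otimes w+\tau\otimes\Theta)\circ\pr$.

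It remains to see that $\pr_*$ is injective, that is, $\ell G=0$. By acyclicity, the derived couple shows that $\ell$ acts invertibly on $\ell G$. So $\ell G=G\otimes\Q$. This vanishes by Lemma \ref{lem:basis}(iii), since $C$ and $C'$ are perfect.
\end{proof}

\section{First differentials of cellular spectra}\label{sec:cellular}

\subsection{Integral slices}

In this section we show that the term $w$ in Proposition \ref{prop:normal} is the same for all slice differentials.

\begin{definition}
An effective spectrum $E\in\SH(\Z)$ has \emph{sparse Tate slices} if there are equivalences of $\MZ$-modules $s_q(E)\simeq\Sigma^{2q,q}\MZ\otimes C_q(E)$, where $C_q(E)$ is perfect, and acyclic unless $r\mid q$. We put $V_q(E)=H^*(C_q(E)/\ell)$.
\end{definition}

The sphere has sparse Tate slices, with $C_q(\unit)=C_q$ the cobar complex of $\MU$ in internal degree $2q$; see \S\ref{app:slices}. Hence so does every cellular spectrum with finitely many cells in each weight, all weights being nonnegative multiples of $r$. For $\ell=2$ the divisibility condition is empty.

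For such an $E$ and $r\mid q$ we have $f_{q+1}E=f_{q+r}E$. We regard the connecting map $s_q(E)\to\Sigma s_{q+r}(E)$ as a map
\[
\dd\colon\MZ\otimes C_q(E)\longrightarrow\Sigma^{2r+1,r}\MZ\otimes C_{q+r}(E).
\]
The $s_*(\unit)$-module structure on $s_*(E)$ is $\MZ$-bilinear. It therefore comes from pairings $C_a\otimes C_b(E)\to C_{a+b}(E)$, which make $V_*(E)$ a module over $V_*=V_*(\unit)$.

The space $V_r$ has a basis $v_1\in V_r^0$, $\alpha_1=\delta v_1\in V_r^1$. For odd $\ell$ the next lemma fixes the scalar in the choice of $v_1$.

\begin{lemma}\label{lem:bottom}
For a unique generator $v_1$ of $V_r^0$, the differential on $s_0(\unit)=\MZ$ is $\partial\circ(P^1\otimes v_1)\circ\pr$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:normal} and note that $V_r^{2r}=0$. It remains to show $\dd\neq0$. By \cite{Lev15}, the complex realization of $f_0\unit/f_{2r}\unit$ is the Postnikov section of the $\ell$-local sphere with homotopy groups $\pi_0$ and $\pi_{2r-1}=\Z/\ell\{\alpha_1\}$. It does not split, since $\alpha_1$ acts nontrivially on $\pi_0$.
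\end{proof}

\begin{theorem}\label{thm:shape}
Suppose $E$ has sparse Tate slices. There are unique linear maps $\Theta\colon V^s_q(E)\to V^{s+2r}_{q+r}(E)$ such that
\[
\dd=\partial\circ(P^1\otimes v_1+\tau\otimes\Theta)\circ\pr .
\]
The same formula gives the differential for the pullback of $E$ to any quasi-compact quasi-separated scheme.
\end{theorem}
\begin{proof}
Let $w$, $\Theta$ and $D$ be associated with $\dd$ by Proposition \ref{prop:normal}. We must show $w=v_1$. View the identity maps of $\MZ$ and of $\MZ\otimes C_q(E)$ as cohomology classes $a$ and $x$, with reductions $\bar a$ and $\bar x$. The slice tower of $E$ is a filtered module over that of $\unit$, so
\[
\dd(a\cdot x)=\dd(a)\cdot x+a\cdot\dd(x).
\]
Reducing mod $\ell$ and using Lemma \ref{lem:bottom}, we get
\[
D(\bar a\cdot\bar x)=Q_1\bar a\cdot v_1\bar x+P^1\bar a\cdot\alpha_1\bar x+\bar a\cdot D\bar x .
\]
On the other hand $\beta\bar a=0$, so \eqref{eq:D} and the Cartan formulas give
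\[
D(\bar a\cdot\bar x)=Q_1\bar a\cdot w\bar x+P^1\bar a\cdot[\delta,w]\bar x+\bar a\cdot D\bar x .
\]
Subtract and take complex realizations. The classes $P^1\bar a$ and $Q_1\bar a$ are linearly independent in $H^*(H\Z;\F_\ell)$. By the K\"unneth theorem the map of spectra
\[
(w-v_1)\circ\pr\colon C_q(E)\longrightarrow V_{q+r}(E)
\]
is zero. The $H\F_\ell$-linear extension $H\F_\ell\wedge C_q(E)\to V_q(E)$ of $\pr$ is surjective on homotopy groups. Hence $w=v_1$.

The last assertion holds because the slice tower of $E$ is compatible with base change; see \S\ref{app:slices}.
\end{proof}

\subsection{Slices modulo $\ell$}

Next we compute the differential $\bar\dd=\dd\wedge\unit/\ell$ of $E/\ell$, which is a map $\M\otimes V_q(E)\to\Sigma^{2r+1,r}\M\otimes V_{q+r}(E)$. Since $[\delta,v_1]=\alpha_1$, the operator \eqref{eq:D} is now
\begin{equation}\label{eq:D2}
D=Q_1\otimes v_1+P^1\otimes\alpha_1+\rho\otimes\Theta+\tau\otimes[\delta,\Theta].
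\end{equation}

\begin{lemma}\label{lem:moore}
Let $e\in H^{0,0}(\unit/\ell)$ be the canonical class. Then $Q_1e=0$. Moreover $P^1e=0$ for $\ell$ odd, while $P^1e=\rho\,\beta e$ for $\ell=2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basis}(i), $H^{a,r}(\unit/\ell)=0$ for $a\geq3$. This leaves $P^1e=\Sq^2e$ for $\ell=2$, which can be computed over $\Q$. Represent the suspension of $e$ by the generator $x\in H^{1,0}$ of the constant space $\R\mathrm{P}^2$. By instability $\Sq^2$ vanishes on $\tau$ and on $\tau x$. The Cartan formula gives $\tau\,\Sq^2x+\tau\rho\,\beta x=0$, and multiplication by $\tau$ is injective.
\end{proof}

\begin{proposition}\label{prop:modl}
Suppose $E$ has sparse Tate slices. If $\ell$ is odd, then $\bar\dd=D$. If $\ell=2$, then
\[
\bar\dd=D+\rho\otimes\alpha_1\delta+\tau\beta\otimes\alpha_1\delta+\rho\beta\otimes(\alpha_1+v_1\delta).
\]
\end{proposition}
\begin{proof}
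The equivalence $(\MZ\otimes C_q(E))\wedge\unit/\ell\simeq\M\otimes V_q(E)$ is the product class $u=\bar x\cdot e$, where $\bar x=\pr$. By definition $\bar\dd u=(D\bar x)\cdot e$, and $Bu=\bar x\cdot\beta e$.

For $\ell$ odd, $P^1$ and $Q_1$ are derivations vanishing on $e$, so $(D\bar x)\cdot e=Du$. For $\ell=2$, Lemma \ref{lem:moore} and the Cartan formulas \eqref{eq:cartan} give
\[
P^1u=(P^1\bar x)\cdot e+(\tau\beta+\rho)Bu,\qquad Q_1u=(Q_1\bar x)\cdot e+\rho\beta Bu .
\]
Thus $\bar\dd=D+\bigl((\tau\beta+\rho)\otimes\alpha_1+\rho\beta\otimes v_1\bigr)B$. Now substitute $B=\beta\otimes1+1\otimes\delta$.
\end{proof}

\begin{remark}\label{rem:detect}
The $\rho$-component of $\bar\dd(1\otimes v)$ is $\Theta v$ for $\ell$ odd, and $\Theta v+\alpha_1\delta v$ for $\ell=2$. So the map of spectra $\dd$, over every base, is determined by the effect of $\bar\dd$ on homotopy groups over $\Q$.
\end{remark}

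\section{First differentials of the sphere}\label{sec:sphere}

\subsection{The Galois action on the slice tower}

Let $\psi\in1+\ell\Z_\ell$ be the solution of $\psi^r=1-\ell$. For $\ell=2$ this is $\psi=-1$. Let $\Psi$ be the automorphism of $\MU_*\otimes\Z_\ell$ which multiplies $\MU_{2t}$ by $\psi^t$. We view the cobar complex
\[
C^n_*\otimes\Z_\ell=\pi_{2*}(\MU^{\wedge n+1})\otimes\Z_\ell
\]
as a subring of $(\MU_*\otimes\Q_\ell)^{\otimes n+1}$. Applying $\Psi$ to the $i$th factor preserves this subring, since it amounts to replacing the $i$th coordinate $x$ of the formal group by $\psi^{-1}[\psi](x)$. So we may define
\begin{equation}\label{eq:h}
h(a_0\otimes\dots\otimes a_n)=\sum_{i=0}^{n-1}(-1)^i\,\Psi a_0\otimes\dots\otimes\Psi a_{i-1}\otimes(\Psi a_i)a_{i+1}\otimes a_{i+2}\otimes\dots\otimes a_n .
\end{equation}
If $b$ is the cobar differential, then $bh+hb=1-\psi^q$ on $C_q\otimes\Z_\ell$. Since $\psi\equiv1$ mod $\ell$, the following definition makes sense.

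\begin{definition}
Let $\sigma\colon V^s_q\to V^{s-1}_q$ be the map induced by $h$.
\end{definition}

\begin{lemma}\label{lem:sigma}
The map $\sigma$ is a derivation, and $[\delta,\sigma]=m$ on $V_{mr}$. In particular $\sigma v_1=0$ and $\sigma\alpha_1=v_1$.
\end{lemma}
\begin{proof}
For $x\in C^n_q$, formula \eqref{eq:h} gives $h(x\cup y)=hx\cup y+(-1)^n\psi^qx\cup hy$. If $bx=\ell x'$, then $b(hx)/\ell+hx'=(1-\psi^q)x/\ell$. Finally, $(1-\psi^{mr})/\ell\equiv m$ mod $\ell$.
\end{proof}

Choose an automorphism $g$ of the field $\C$ with $g(\zeta)=\zeta^\psi$ for all $\ell$-power roots of unity. For $E\in\SH(\Z)$, let $\Gamma(E)$ be the $\ell$-completed mapping spectrum from $\unit$ to $E$ in $\SH(\C)$. This defines an exact lax symmetric monoidal functor to $\ell$-complete spectra equipped with an automorphism $g$. We write $X_{\geq n}$ for the $n$-connective cover of a spectrum $X$.

\begin{lemma}\label{lem:gamma}
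Let $E=\MGL^{\wedge n+1}$. Complex realization gives an equivalence $\Gamma(E)\simeq(\MU^{\wedge n+1})^\wedge_\ell$. Moreover $\Gamma(f_qE)\simeq\Gamma(E)_{\geq2q}$, and $g$ acts on $\pi_{2t}\Gamma(E)$ by $\psi^t$.
\end{lemma}
\begin{proof}
We recall the argument, cf.\ \cite{Lev15}. For $t\geq0$ the spectrum $\Gamma(\Sigma^{2t,t}\MZ)$ is $\Sigma^{2t}H\Z_\ell(t)$, and it agrees with the completed realization. The slice $s_t(E)$ is a finite sum of copies of $\Sigma^{2t,t}\MZ$. By \S\ref{app:slices}, both $\Gamma(f_qE)$ and the realization of $f_qE$ are $q$-connective. So both slice towers converge, and all three claims follow.
\end{proof}

Let $A=\Gamma(\MGL)$. By Lemma \ref{lem:gamma}, $\Gamma(\MGL^{\wedge\bullet+1})$ is the cosimplicial commutative algebra $A^{\wedge\bullet+1}$, formed in $\ell$-complete spectra. Put
\[
F^q=\Tot\bigl((A^{\wedge\bullet+1})_{\geq2q}\bigr).
\]
We obtain a $g$-equivariant map of towers $\Gamma(f_*\unit)\to F^*$, which is an equivalence on layers by \eqref{eq:slices}. The tower $F^*/\ell$ is the d\'ecalage of the Adams--Novikov tower of the Moore spectrum \cite{Lev15}. Its first nontrivial connecting map therefore induces the Adams--Novikov differential
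\[
d_{2\ell-1}\colon V^s_q\longrightarrow V^{s+2r+1}_{q+r}.
\]
We take this as the sign convention for $d_{2\ell-1}$.

\begin{proposition}\label{prop:homotopy}
The automorphism $g$ of the filtered spectrum $F^*$ is homotopic to the identity. The homotopy can be chosen to induce the chain homotopy $h$ on each layer $\Sigma^{2q}C_q\otimes\Z_\ell$.
\end{proposition}
\begin{proof}
For a cosimplicial object $X$, let $PX$ be the cosimplicial path object, $(PX)^n=\prod_{[n]\to[1]}X^n$. For cosimplicial spectra, $\Tot PX$ is a path object for $\Tot X$.

The smash product is the coproduct of commutative algebras. Hence maps from $A^{\wedge\bullet+1}$ to a cosimplicial commutative algebra $Y$ are the same as maps $A\to Y^0$. So $(g,\mathrm{id})\colon A\to A\times A$ extends to a map
\[
A^{\wedge\bullet+1}\longrightarrow P(A^{\wedge\bullet+1}).
\]
Its component at $u\colon[n]\to[1]$ applies $g$ to the factors in $u^{-1}(0)$ and the identity to the others. Connective covers are functorial and commute with finite products. Applying them and totalizing gives a filtered homotopy between $g$ and the identity.

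On $\pi_{2q}$ we get a homotopy of cosimplicial abelian groups. The associated chain homotopy is $\sum_i(-1)^is^ig_i$, where $s^i$ is the $i$th codegeneracy and $g_i$ applies $g$ to the factors $0,\dots,i$. By Lemma \ref{lem:gamma}, $g$ acts on $\pi_*A$ as $\Psi$. The homotopy groups are torsion free, so this sum is \eqref{eq:h}.
\end{proof}

\subsection{The formula for the differential}

\begin{theorem}\label{thm:sphere}
Let $S$ be a quasi-compact quasi-separated scheme and $q\geq0$ a multiple of $r$. The differential $s_q(\unit)\to\Sigma s_{q+r}(\unit)$ of the $\ell$-local sphere over $S$ is
\[
\dd=\partial\circ(P^1\otimes v_1+\tau\otimes\Theta)\circ\pr,
\]
where $\Theta=[\sigma,d_{2\ell-1}]$ if $\ell$ is odd, and $\Theta=[\sigma,d_3]+(q+1)\alpha_1\delta$ if $\ell=2$. In both cases $[\delta,\Theta]=d_{2\ell-1}$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:shape} we only need to identify $\Theta$. Write $q=mr$ and $d=d_{2\ell-1}$. For a spectrum $X$ with an automorphism $g$, let $X^g$ be the fiber of $1-g$. We compute the effect of $\bar\dd$ on $\pi_*G_q^g$ in two ways, where $G_q=\Gamma(s_q(\unit)/\ell)$.

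The spectrum $G_q$ is the complex $\Sigma^{2q}C_q/\ell$, on which $g$ acts as the identity. So $\pi_*G^g_q$ is the sum of two copies of $V_q$. The first is included by $s_0(v)=\tau^m\otimes v$, a class defined over $\Z$. The second is included by the boundary map $j\colon\pi_{*+1}G_q\to\pi_*G_q^g$.

Proposition \ref{prop:homotopy} gives a section of the map of towers $(F^*/\ell)^g\to F^*/\ell$. It induces sections $s_1\colon V_q\to\pi_*G^g_q$ with $\bar\dd s_1=s_1d$. On the fiber complex of $1-g$ the section is $x\mapsto(x,hx)$, so
\[
s_1=s_0+j\sigma .
\]
The connecting maps $\bar\dd$ and $j$ anticommute, that is, $\bar\dd j=-jd$. Therefore
\begin{equation}\label{eq:first}
\bar\dd s_0=s_1d+jd\sigma=s_0d+j[\sigma,d].
\end{equation}

For the second computation we evaluate Proposition \ref{prop:modl} on $\tau^m\otimes v$. The homotopy of $\Gamma(\Sigma^{0,t}\M)^g$, for $t\geq0$, is the cohomology of an infinite cyclic group with coefficients in $\mu_\ell^{\otimes t}$. It vanishes in cohomological degrees above one. So the terms involving $P^1$, $Q_1$ and $\rho\beta$ contribute nothing. Since $\psi^r\not\equiv1$ mod $\ell^2$, the image of $\rho=\beta\tau$ is $c\,j(\tau)$ for some $c\in\F_\ell^\times$. For $\ell=2$ we also use $\tau\beta(\tau^q)=q\rho\tau^q$. This gives
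\begin{equation}\label{eq:second}
\bar\dd s_0=s_0[\delta,\Theta]+
\begin{cases}
c\,j\Theta & \ell\text{ odd},\\
j\bigl(\Theta+(q+1)\alpha_1\delta\bigr) & \ell=2 .
\end{cases}
\end{equation}

Comparing \eqref{eq:first} and \eqref{eq:second} shows $[\delta,\Theta]=d$ and proves the theorem for $\ell=2$. For $\ell$ odd we get $c\,\Theta=[\sigma,d]$, with $c$ independent of $q$. Now $[\delta,d]=[\delta,[\delta,\Theta]]=0$, and $d$ raises $m$ by one. By Lemma \ref{lem:sigma},
\[
c\,d=[\delta,[\sigma,d]]=[[\delta,\sigma],d]=d .
\]
Hence $\Theta=[\sigma,c^{-1}d]=[\sigma,d]$.
\end{proof}

\begin{remark}\label{rem:matrix}
Matrix entries are read off as follows. Let $\ell=2$. A class $v\in V_q$ defines a map $x\mapsto\partial(x\otimes v)$ from a suspension of $\M$ to $s_q(\unit)$. It is the inclusion of a summand if $\delta v\neq0$. Theorem \ref{thm:sphere} gives
\[
\dd\,\partial(x\otimes v)=\partial\bigl(\Sq^2\Sq^1x\otimes v_1v+\Sq^2x\otimes v_1\delta v+\tau\Sq^1x\otimes\Theta v+\tau x\otimes\Theta\delta v\bigr),
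\]
which can be simplified using $\partial(y\otimes\delta v')=\partial(\Sq^1y\otimes v')$.

For instance, the classical differentials $d_3(\alpha_1^av_1^n)=\binom n2\alpha_1^{a+3}v_1^{n-2}$ \cite{Rav} and Lemma \ref{lem:sigma} give $\Theta(\alpha_1^av_1^n)=\binom n2\alpha_1^{a+2}v_1^{n-1}$. Put $x_{a,i}=\partial(x\otimes\alpha_1^{a-1}v_1^{2i+1})$. For $a\geq2$ we obtain
\[
\dd\,x_{a,i}=(\Sq^3\Sq^1x)_{a-1,i+1}+(\Sq^2x+i\rho\,\Sq^1x)_{a+1,i}+i(\tau x)_{a+3,i-1}.
\]
This is the pattern known from Witt theory and the $\eta$-periodic sphere \cite{RO}, \cite{OR}.
\end{remark}

\subsection{Real realization}

Let $\ell=2$. The formal group law of $\MO$ defines a map of cosimplicial rings $\pi_{2*}(\MU^{\wedge\bullet+1})/2\to\pi_*(\MO^{\wedge\bullet+1})$. The $\MO$-based Adams spectral sequence is the classical one. So on cohomology we get the degree-halving \emph{Thom reduction}
\[
T\colon V^s_q\longrightarrow\Ext^{s,q}_{\caA^{\mathrm{top}}}(\F_2,\F_2),
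\]
where $\caA^{\mathrm{top}}$ is the classical Steenrod algebra. It sends $v_1$ to $0$ and $\alpha_1$ to $h_0$.

\begin{theorem}\label{thm:adams}
The Adams differential satisfies $d_2T=T\Theta$. Explicitly, for all $v\in V_q$,
\[
d_2(Tv)=T(d_3\sigma v)+(q+1)\,h_0\,T(\delta v).
\]
\end{theorem}
\begin{proof}
Let $\Rea\colon\SH(\R)\to\SH$ be the functor of real points. It sends $S^{a,t}$ to $S^{a-t}$, the spectrum $\MGL$ to $\MO$, and the orientation of $\MGL$ to that of $\MO$. By \S\ref{app:slices}, $\Rea(f_q\MGL^{\wedge n+1})$ is $q$-connective. Hence there is a map of towers
\[
\Rea(f_q\unit)\longrightarrow\Tot\bigl((\MO^{\wedge\bullet+1})_{\geq q}\bigr).
\]
The target is the d\'ecalage of the Adams tower, so its connecting maps induce $d_2$.

The rings $\Rea(\MZ)$ and $\Rea(\M)$ are connective with $\pi_0=\F_2$. Let $\epsilon\colon\Rea(\M)\to H\F_2$ be the truncation. Then $\epsilon(\rho)=1$, and $\epsilon(\tau)=0$ since $\tau$ realizes to a class of degree one. In each cosimplicial degree, the map on $q$th layers goes from a $q$-connective spectrum to an Eilenberg--MacLane spectrum in degree $q$. Such maps are determined, coherently, by their effect on $\pi_q$. So the induced map on $\Rea(s_q\unit)$ is $(\epsilon\otimes T)\circ\pr$.

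Consider the homotopy class $y=\partial(\tau\otimes v)$ of $s_q(\unit)$. We have $\pr(y)=\rho\otimes v+\tau\otimes\delta v$, so $y$ maps to $Tv$. By instability $\Sq^2$ and $Q_1$ vanish on $\rho$ and $\tau$. Thus \eqref{eq:D2} gives
\[
\pr(\dd y)=D(\rho\otimes v+\tau\otimes\delta v)\equiv\rho^2\otimes\Theta v\pmod\tau .
\]
So $\dd y$ maps to $T\Theta v$, and $d_2Tv=T\Theta v$.

The second formula follows from Theorem \ref{thm:sphere} once we know $T\sigma=0$. For the formal group law of $\MO$ we have $-[-1](x)=x$. Hence $\Psi$, applied to any factor, becomes the identity after reduction. Then $h$ becomes an alternating sum of codegeneracies, which vanishes on normalized cochains.
\end{proof}

\begin{remark}
Let $t_1\in C^1_1$ be the primitive element representing $\alpha_1$, and take $v=[t_1^{2^j}]$ with $j\geq2$. Then $Tv=h_j$ and $\delta v=[t_1^{2^{j-1}}|t_1^{2^{j-1}}]$. On $C^1_*$ the map $h$ is a ring homomorphism, so $\sigma v=v_1^{2^j}$, which is a permanent cycle \cite{Ada66}. Theorem \ref{thm:adams} thus returns Adams's differential $d_2h_j=h_0h_{j-1}^2$ \cite{Ada60}.
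\end{remark}

\appendix
\section{Preliminaries on slices and motivic cohomology}\label{app}

\subsection{Slices}\label{app:slices}

We write $f_q$ for effective covers and $s_q$ for slices. The tower $f_*\unit$ is a filtered commutative algebra, and $f_*E$ is a filtered module over it. In particular $s_*(E)$ is a graded module over the graded commutative $s_0(\unit)$-algebra $s_*(\unit)$ \cite{Pel}, \cite{GRSO12}, \cite{GRSO18}. As for any pairing of filtered objects, the connecting maps satisfy the Leibniz rule. All this persists on restricting the indices to multiples of $r$.

Over any quasi-compact quasi-separated scheme, $s_0(\unit)$ is the pullback of Spitzweck's spectrum $\MZ$ \cite{Spi18}, \cite[Corollary 9.7]{BEM}. Pullback preserves $q$-effective spectra. It therefore preserves the slice tower of any spectrum with sparse Tate slices. Over $\Z$, the weight zero cohomology is $\Z$ in degree zero. So $C\mapsto\MZ\otimes C$ is a fully faithful symmetric monoidal functor to $\MZ$-modules.

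The Hopkins--Morel equivalence $\MGL/(a_1,a_2,\dots)\simeq\MZ$ and the resulting formula $s_q(\MGL)\simeq\Sigma^{2q,q}\MZ\otimes\MU_{2q}$ hold over $\Z$ \cite[Theorem 7.2]{BH}. The spectrum $\MGL^{\wedge n+1}$ is a sum of spectra $\Sigma^{2t,t}\MGL$, and the cofiber of $\unit\to\MGL$ is $1$-effective. As in \cite[\S8]{Lev14} and \cite[Theorem 2.12]{RSO19}, it follows that
\begin{equation}\label{eq:slices}
s_q(\unit)\simeq\Tot s_q(\MGL^{\wedge\bullet+1})\simeq\Sigma^{2q,q}\MZ\otimes C_q,\qquad C_q^n=\pi_{2q}\MU^{\wedge n+1}.
\end{equation}
By full faithfulness this identification is multiplicative. The complex $C_q$ is perfect. Locally at $\ell$ it is acyclic unless $r\mid q$, and the cohomology of $C_r$ is $\Z/\ell$ in degree one \cite{Rav}.

Over a field of characteristic zero, $f_q\MGL$ is built by colimits and extensions from the spectra $\Sigma^{2t,t}\MGL$ with $t\geq q$ \cite{Spi10}, \cite{Hoy}. The same is then true of $f_q\MGL^{\wedge n+1}$. Consequently its real and complex realizations are $q$-connective, and so are its global sections, by Morel's connectivity theorem \cite{Mor}.

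\subsection{Operations of weight $r$}

\begin{lemma}\label{lem:basis}
The following holds over $\mathrm{Spec}(\Z)$.
\begin{itemize}
\item[{\rm(i)}] $H^{*,r}(\Z)$ has a basis consisting of the canonical section $\tau\in H^{0,r}$ of $\mu_\ell^{\otimes r}$ and $\rho=\beta\tau\in H^{1,r}$.
\item[{\rm(ii)}] $\caA^{*,r}$ embeds into the corresponding group over $\Q$. A basis is given by $\tau,\rho,P^1,Q_1$ and $\tau\beta,\rho\beta,P^1\beta,Q_1\beta$.
\item[{\rm(iii)}] $[\MZ,\Sigma^{*,r}\MZ]\otimes\Q=0$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\ell=2$, part (i) follows from $\Z^\times=\{\pm1\}$ and $\mathrm{Pic}(\Z)=0$. Let $\ell$ be odd. The mod $\ell$ motivic cohomology of $\F_\ell$ vanishes in positive weights. Localization and the Beilinson--Lichtenbaum theorem \cite{Gei}, \cite{Voe11} then identify $H^{*,r}(\Z)$ with the \'etale cohomology of $\Z[1/\ell]$ with coefficients in $\mu_\ell^{\otimes r}\cong\Z/\ell$. This is $\Z/\ell$ in degree $0$, it is $\Z/\ell$ in degree $1$ by the Kronecker--Weber theorem, and it vanishes in degree $2$ by Tate's Euler characteristic formula. There is no higher cohomology. Since $\mu_{\ell^2}^{\otimes r}$ is not constant, $\beta\tau\neq0$.

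For (ii), $\M\wedge\M$ is a free $\M$-module on the Milnor basis \cite[Theorem 7.1]{BH}, and cohomology vanishes in negative weights. The Milnor monomials of weight at most $r$ are $1,\tau_0$ in weight $0$ and $\xi_1,\tau_0\xi_1,\tau_1,\tau_0\tau_1$ in weight $r$. By (i), $\caA^{*,r}$ has dimension eight and embeds into the group over $\Q$. It contains $P^1$, the dual of $\xi_1$. The eight listed operations are linearly independent over $\Q$ \cite{Voe03}.

For (iii), the Hopkins--Morel equivalence gives a map from a finite cellular spectrum to $\MZ$ with $(r+1)$-effective cofiber. So the group in question is $[\MZ,\Sigma^{*,r}\M\Q]$, the rational motivic cohomology of $\Z$ in weight $r$. It vanishes by \cite{Bor}, because $r$ is even or equal to $1$.
\end{proof}

Identities between operations of weight $r$ may thus be checked over $\Q$, where we use the following results of \cite{Voe03}. For $\ell$ odd, $P^1$ and $Q_1$ are derivations. For $\ell=2$ we have $\beta=\Sq^1$, $P^1=\Sq^2$, and
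\begin{equation}\label{eq:cartan}
\begin{aligned}
P^1(xy)&=P^1x\cdot y+x\cdot P^1y+\tau\,\beta x\cdot\beta y,\\
Q_1(xy)&=Q_1x\cdot y+x\cdot Q_1y+\rho\,\beta x\cdot\beta y .
\end{aligned}
\end{equation}
By instability, $\Sq^2$ vanishes on $H^{0,1}$ and $H^{1,1}$ of any motivic space.

\end{document}
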